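\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\hs}{\widehat\Sigma}
\newcommand{\one}{\mathbf{1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{Exact ground states of rotating condensates up to the critical velocity, in two and three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Gross--Pitaevskii energy of a rotating condensate in an axisymmetric trap, in dimension two or three, with a connected bulk of arbitrary topology. For velocities below $\omega_0|\log\ep|-O(1)$, we prove that every ground state is exactly of the form $\eta(r,z)e^{in\theta}$, so that it has no zero off the axis, even in the small density region. Above $\omega_0|\log\ep|+O(1)$ there are vortices in the bulk. This extends a theorem of Aftalion, Jerrard and Royo-Letelier on planar discs and removes its $\log|\log\ep|$ error. In this generality the error $O(1)$ is optimal: for some annuli the symmetry is lost and recovered many times. In the plane, connectedness of the bulk is also necessary.
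\end{abstract}

\section{Introduction}

A Bose--Einstein condensate responds to the rotation of its trap by creating quantized vortices, which are observed in the bulk above a critical velocity. Pitaevskii asked whether, at lower velocities, vortices could already be hidden in the surrounding region where the density is exponentially small. Aftalion, Jerrard and Royo-Letelier \cite{AJR} showed that they are not, for a planar radial trap whose bulk is a disc. Real condensates are three-dimensional, and many are ring shaped. The purpose of this paper is to answer the question in these situations.

We work in $\R^d$, $d\in\{2,3\}$. We write $x=(r\cos\theta,r\sin\theta,z)$ and $y=(r,z)$, the variable $z$ being absent if $d=2$. The energy is
\begin{equation}\label{E}
E_\ep(u)=\int_{\R^d}\Big\{\frac12|\nabla u|^2+\frac1{4\ep^2}|u|^4+\frac1{2\ep^2}V|u|^2-\Om\,(iu,\partial_\theta u)\Big\}dx,
\end{equation}
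where $(f,g)=\mathrm{Re}(f\bar g)$, $\Om$ is the angular velocity and $\ep$ is small. It is minimized in
\[
\ch=\Big\{u\in H^1(\R^d;\mathbf{C}):\ \int V|u|^2<\infty,\ \int|u|^2=1\Big\}.
\]
The bulk is $\cd=\{a>0\}$, where $a=\lambda_0-V$ and $\lambda_0$ is fixed by $\int a^+dx=1$.

For planar harmonic traps, the appearance of vortices in $\cd$ was analysed by Ignat and Millot \cite{IM}. The main theorem of \cite{AJR} states that if $d=2$, $V$ is radial and $\cd$ is a disc, then the minimizer equals the one without rotation as long as $|\Om|\le\omega_0|\log\ep|-C\log|\log\ep|$. Finer estimates of the density were then obtained in \cite{KS}, and a two-component version in \cite{ANS}. For an annulus, Aftalion, Alama and Bronsard \cite{AAB} found the asymptotic velocity at which vortices enter the bulk. It is remarked in \cite[Section 2]{AJR} that the exterior of an annulus should be free of vortices at low velocity, but that the method of that paper does not show it.

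In dimension three, vortex lines are governed by a line energy, derived in \cite{AR}, studied in \cite{AJ} and justified in \cite{J,Mo}; see \cite{ABM} for a torus. The leading order of the critical velocity was found by Jerrard \cite{J} for harmonic traps and by Baldo, Jerrard, Orlandi and Soner \cite{BJOS} in general. Below this velocity, these works show that the vorticity, suitably normalized, tends weakly to zero. They do not identify the minimizer or exclude zeros. For the related problem of a three-dimensional superconductor, Rom\'an, Sandier and Serfaty \cite{RSS} located the critical field up to $O(1)$ under nondegeneracy and geometric assumptions on the optimal vortex line. We shall need no assumption on that line.

\subsection{Assumptions}

We always assume that
\begin{gather}
V=V(r,z)\in C^1(\R^d),\qquad V\ge0,\qquad \liminf_{|x|\to\infty}|x|^{-2}V(x)>0,\label{V1}\\
\nabla V\ne0\quad\text{on }\{V=\lambda_0\}.\label{V2}
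\end{gather}
Minimizers then exist when $\ep|\Om|$ is small, and they are of class $C^2$. The bulk has finitely many components, with disjoint closures. By \eqref{V2} and the symmetry, a component which misses the axis $\{r=0\}$ is at positive distance from it. To a component $\cd'$ we attach the number
\[
\beta(\cd')=\int_{\cd'}a\,dx\Big/\int_{\cd'}a\,r^{-2}dx,
\]
which is zero exactly when $\cd'$ meets the axis. Except in Proposition \ref{P:disc}, we assume one of the following.
\begin{itemize}
\item[(I)] Every component of $\cd$ meets the axis. We then put $\beta=0$.
\item[(II)] $\cd$ is connected and misses the axis. We then put $\beta=\beta(\cd)$.
\end{itemize}
Every connected bulk is covered. Discs, balls, shells and double wells along the axis fall under (I), annuli and tori under (II). The assumptions of \cite{AJR} imply \eqref{V1}, \eqref{V2} and (I).

\subsection{Main results}

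For $n\in\Z$, let $\psi_n=\eta_n(y)e^{in\theta}$ minimize $E_\ep$ among the functions of $\ch$ of the form $f(y)e^{in\theta}$. It does not depend on $\Om$. By strict convexity of the energy in $|f|^2$, it is unique up to a constant phase, and we take $\eta_n>0$ off the axis. The ground state without rotation is $\psi_0=\eta_0$, which is positive everywhere.

Let $\Sigma=\{y:r>0,\ a(y)>0\}$, identified with $\cd\cap\{x_2=0,\ x_1>0\}$. Put $\hs=\cd\cap\{x_2=0\}$ in case (I) and $\hs=\Sigma$ in case (II). Let $q=x_1-\beta/x_1$, so that $qa$ has integral zero on each component of $\hs$. We define
\begin{equation}\label{omega}
\omega_0=\inf\Big\{\frac{P(G)}{2\int_Gqa}:\ G\subset\hs,\ \int_Gqa>0\Big\},\qquad P(G)=\int_{\hs}a\,|\nabla\one_G| .
\end{equation}
This is a weighted isoperimetric problem, as in \cite{AJ}. If $d=2$, an integration by parts gives
\begin{equation}\label{omega2}
\omega_0=\frac1{2\sup_\Sigma(\xi_0/a)},\qquad \xi_0(r)=\int_r^\infty qa^+,
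\end{equation}
which for a disc is the constant of \cite{AJR}.

Let $\cd_1=\{a\ge s_1\}$, with $s_1>0$ small. We call $u$ \emph{vortex free in $\cd_1$} if it has the same winding number on all the circles $\{y=\text{const}\}\subset\cd_1$ on which it does not vanish, this number being $0$ in case (I). A continuous function without zeros in $\cd_1$ has this property. If the property fails, we say that $u$ \emph{has a vortex in $\cd_1$}.

\begin{thm}\label{Tfull}
There is $\omega_1>0$, depending only on $V$, with the following property. For every $B>\omega_0$ there are $\ep_0,s_1>0$ such that, if $\ep<\ep_0$ and $u_\ep$ minimizes $E_\ep$ in $\ch$, then:
\begin{itemize}
\item[(i)] if $|\Om|\le\omega_0|\log\ep|-\omega_1$, then $u_\ep=e^{i\alpha}\psi_n$ in $\R^d$ for a constant $\alpha$, where $n=0$ in case {\rm(I)} and $|n-\beta\Om|\le\frac12+o(1)$ in case {\rm(II)};
\item[(ii)] if $\omega_0|\log\ep|+\omega_1\le|\Om|\le B|\log\ep|$, then $u_\ep$ has a vortex in $\cd_1$.
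\end{itemize}
\end{thm}

The next statement answers Pitaevskii's question, and is valid also between the two thresholds. It corresponds to \cite[Theorem 1.2]{AJR}, where $|u_\ep|\ge\eta_0/2$ is assumed up to a distance $|\log\ep|^{-3/2}$ from $\partial\cd$. Here the set $\cd_1$ is independent of $\ep$.

\begin{thm}\label{T1}
For every $B$ there are $\ep_0,s_1,B'>0$ such that, if $\ep<\ep_0$ and $|\Om|\le B|\log\ep|$, every minimizer which is vortex free in $\cd_1$ equals $e^{i\alpha}\psi_n$ in $\R^d$, for some $\alpha$ and some $|n|\le B'|\log\ep|$. In case {\rm(I)}, $n=0$.
\end{thm}

In case (I) there is therefore a single critical velocity $\Om_c=\omega_0|\log\ep|+O(1)$. For $|\Om|<\Om_c$ the minimizers are the functions $e^{i\alpha}\eta_0$, and for $\Om_c<|\Om|\le B|\log\ep|$ they all have a vortex in $\cd_1$. Indeed, $E_\ep(u)-E_\ep(\eta_0)$ is affine in $\Om$, and is positive at $\Om=0$ unless $u=e^{i\alpha}\eta_0$.

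One might expect a single transition in case (II) as well. This is false, because of an oscillation of Little--Parks type.

\begin{thm}\label{T3}
For every $A>1$ there is a smooth radial potential on $\R^2$ satisfying \eqref{V1}, \eqref{V2} and {\rm(II)}, with $1<\beta<4$, such that the following holds for small $\ep$ and $1\le\Om-\omega_0|\log\ep|\le A$. If $\beta\Om\in\Z$, the minimizers are the functions $e^{i\alpha}\psi_{\beta\Om}$. If $\beta\Om\in\Z+\frac12$, every minimizer has a vortex in $\cd_1$.
\end{thm}

Thus the gap between (i) and (ii) cannot in general be reduced to $o(1)$, however it is centred. Our topological assumption is also essentially necessary.

\begin{prop}\label{P:disc}
Assume \eqref{V1} and \eqref{V2}. Let $\cd',\cd''$ be components of $\cd$, and fix $\Om$ with $|\Om|\,|\beta(\cd')-\beta(\cd'')|>1$. Then for small $\ep$ no $\psi_n$ is a minimizer.
\end{prop}

If $d=2$, distinct components have distinct values of $\beta$. Hence, under \eqref{V1} and \eqref{V2}, the symmetry persists up to velocities of order $|\log\ep|$ if and only if the bulk is connected. If $d=3$, the only bulks not covered by Theorem \ref{Tfull} or Proposition \ref{P:disc} consist of several rings with exactly the same $\beta$. We do not treat these, nor do we compute the constant term of $\Om_c$ in case (I).

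\subsection{Main ideas of the proof}

As in \cite{AJR}, we write $u=\psi_nv$ and use the splitting of Lassoued and Mironescu \cite{LM}. In \cite{AJR} the rotation term is then integrated by parts, and the resulting coefficient of the Jacobian is estimated pointwise by radial arguments. We proceed differently. Only the nonzero angular modes of $v$ feel the rotation, and a Hardy inequality shows that they have little mass in the small density region. Up to a small \emph{multiple} of the energy, the rotation term is then $2\pi\int a(\Om r-n/r)N\,dy$, where $N(y)$ is the winding number of $v(y,\cdot)$.

Changing the winding number of a loop costs about $\pi|\log\ep|$, by the ball construction of Jerrard and Sandier \cite{Je,Sa}. In the spirit of the Modica--Mortola argument, we deduce that there is a function $S\approx\pi|\log\ep|N$ whose weighted total variation is at most the energy. We then apply \eqref{omega} to $S$. The main point is that $S$ can be built without spending all the energy. If $W$ is the energy of the loop, a term $W^{3/4}$ is left over, and it absorbs the errors up to a constant. This term plays the role of the quadratic cost of the vorticity in \cite{SS,RSS}.

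\medskip
Throughout, $|\Om|\le B|\log\ep|$ and $\ep$ is small in terms of $V$ and $B$. The positive constants $c,C$ depend only on $V$, and $C_B$ depends also on $B$. We set
\[
\La=|\log\ep|,\qquad h=\ep^{2/3},\qquad t=\La^{-8},\qquad b=(a-t)^+,\qquad\Sigma_t=\Sigma\cap\{a>t\}.
\]
Integrals over subsets of $\hs$ are taken with respect to Lebesgue measure $dy$, and $dx=r\,dy\,d\theta$.

\section{Properties of auxiliary functions}

By \eqref{V2} we can fix $s_0>0$ and a smooth axisymmetric vector field $X$, tangent to the meridian planes, such that $X\cdot\nabla a\ge1$ on $\{|a|\le2s_0\}$ and $X\cdot\nabla r=0$ near the axis. We take $s_0$ so small that each component of $\{a>-2s_0\}$ contains exactly one component of $\cd$, and stays away from the axis if the latter does. Let $\cu=\{a>-s_0\}$.

We call $n$ \emph{admissible} if $|n|\le B\La$, and if $n=0$ whenever $\cd$ meets the axis. The function $\eta=\eta_n$ satisfies
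\begin{equation}\label{EL}
-\ep^2\Delta\eta=(\tilde a-\eta^2)\eta,\qquad \tilde a=\lambda_{\ep,n}-V-\ep^2n^2r^{-2},
\end{equation}
where $\lambda_{\ep,n}$ is a Lagrange multiplier. Estimates like the following are well known for $n=0$; see \cite{AJR,IM,KS}. They use neither (I) nor (II).

\begin{lem}\label{L:eta}
If $n$ is admissible, then $\int a^-\eta^2dx\le\ep^{3/2}$, and
\[
|\tilde a-a|\le \frac h2,\quad|\eta-\sqrt{a^+}|\le C\sqrt h\quad\text{in }\cu,\qquad \eta^2\ge c\,(a+2h)\quad\text{in }\{a>-2h\}.
\]
\end{lem}

\begin{proof}
For real $f$ of unit mass, $E_\ep(fe^{in\theta})+\Om n$ differs by a constant, independent of $n$, from
\[
\cg_n(f)=\int\Big\{\frac12|\nabla f|^2+\frac{n^2f^2}{2r^2}+\frac{(f^2-a^+)^2}{4\ep^2}+\frac{a^-f^2}{2\ep^2}\Big\}dx.
\]
The function $\min(\sqrt{a^+},a^+/\sqrt\ep)$ has mass $1-O(\ep^2)$. After normalization it gives $\cg_n(\eta)\le C(\La+n^2)$, whence the first claim. Multiplying \eqref{EL} by $\eta$, we get
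\[
\lambda_{\ep,n}-\lambda_0=\int\big\{\ep^2|\nabla\psi_n|^2+(\eta^2-a^+)^2+a^-\eta^2+(\eta^2-a^+)a^+\big\}dx,
\]
which is at most $C_B\ep\La$ in absolute value. Hence $|\tilde a-a|\le h/2$ in $\{a>-2s_0\}$.

Let $x_0\in\cu$. In the ball $B_h(x_0)$ we have $|\tilde a-a(x_0)|\le Ch$. The function $k=3\ep h/(h^2-|x-x_0|^2)$ satisfies $\ep^2\Delta k\le k^3$. Therefore $\sqrt{a^+(x_0)+Ch}+k$ is a supersolution of \eqref{EL} which is infinite on the boundary, and the maximum principle gives $\eta(x_0)\le\sqrt{a^+(x_0)}+C\sqrt h$.

Next let $\varphi$ be the first Dirichlet eigenfunction of the ball, with $\varphi(x_0)=\max\varphi=1$. At a minimum point $x_*$ of $\eta/\varphi$ we have $-\Delta\eta\le Ch^{-2}\eta$. Hence $\eta^2(x_0)\ge\eta^2(x_*)\ge a(x_0)-Ch$. This proves the estimate of $\eta-\sqrt{a^+}$, and also the last claim where $a\ge C'h$, for a large $C'$. The remaining points of $\{a>-2h\}$ are within distance $O(h)$ of $\{a=C'h\}$, in a region where $|\Delta\eta|\le Ch^{-2}\eta$. Harnack's inequality concludes the proof.
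\end{proof}

\begin{lem}\label{L:hardy}
Let $|s|\le s_0$ and let $r_0\ge0$ be small. Let $O$ be $\{a>s\}\subset\R^d$ or, if $s\ge0$, one of the sets $\hs\cap\{a>s\}$ and $\Sigma\cap\{a>s,\ r>r_0\}$. For bounded $\phi\in BV_{loc}(O)$,
\begin{equation}\label{hardy}
\int_O|\phi|\le C\int_O(a-s)(|\nabla\phi|+|\phi|).
\end{equation}
In the last two cases, if $\kappa=|\{\phi\ne0\}|$ is smaller than a constant depending only on $V$, then
\begin{equation}\label{small}
\int_O|\phi|\le C\int_O(a-s)|\nabla\phi|,\qquad\int_O(a-s)|\phi|\le C\sqrt\kappa\int_O(a-s)|\nabla\phi| .
\end{equation}
\end{lem}

\begin{proof}
For $s'$ slightly larger than $s$, we have $\mathrm{div}((a-s')X)\ge1-C(a-s')$ in $\{a>s'\}$. Multiply by $|\phi|$, integrate by parts and let $s'\downarrow s$. There is no boundary term on $\{r=r_0\}$, so we obtain \eqref{hardy}.

In the last two cases, extend $(a-s)\phi$ by zero and apply the Sobolev inequality in a space or half-space of dimension $d-1\le2$. With \eqref{hardy}, this gives
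\[
\int_O(a-s)|\phi|\le\sqrt\kappa\,\|(a-s)\phi\|_{L^2}\le C\sqrt\kappa\int_O(a-s)(|\nabla\phi|+|\phi|),
\]
and \eqref{small} follows.
\end{proof}

Since $|\Sigma_t\cap\{b<s\}|\le Cs$ for all $s>0$, we also have
\begin{equation}\label{meas}
\int_{\Sigma_t}b^{-1/2}\le C,\qquad |O|^2\le C\int_Ob\quad\text{for measurable }O\subset\Sigma_t .
\end{equation}

\begin{lem}\label{L:G}
We have $\omega_0>0$, and the infimum \eqref{omega} is attained by an open set $G$. The set $\Gamma=\partial G\cap\hs$ is locally finite if $d=2$. If $d=3$ it is an embedded $C^2$ curve, possibly disconnected, with curvature at most $C/a$. In both cases $\int_\Gamma\sqrt a<\infty$.
\end{lem}

\begin{proof}
We may take a minimizing sequence $G_k$ inside one component $\Sigma'$ of $\hs$. A subsequence converges in $L^1$ to a set $G$ with $P(G)\le2\omega_0\int_Gqa$. If $P(G)=0$, then $G$ is empty or equal to $\Sigma'$. In that case \eqref{small}, applied to the characteristic function of $G_k$ or of $\Sigma'\setminus G_k$, gives $\int_{G_k}qa=o(P(G_k))$, which is absurd. So $P(G)>0$, $\omega_0>0$, and $G$ is optimal. In particular $G$ minimizes $P(G)-2\omega_0\int_Gqa$ among all sets.

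Let $d=3$. Since $a$ is positive and $C^1$ in $\hs$, the set $G$ locally minimizes the Euclidean perimeter in discs of radius $s$ up to an error $O(s^2)$. A planar set with this property has a $C^{1,1/2}$ boundary \cite{Ta}. By the Euler--Lagrange equation, $a$ times the curvature equals $2\omega_0qa-\partial_\nu a$, where $\nu$ is the outer normal. This gives the $C^2$ regularity and the curvature bound.

Finally, for $d=2$ or $3$, comparison with $G\cap\{a>s\}$ yields $\int_{\Gamma\cap\{a\le s\}}a\le Cs$ for almost every small $s$. A dyadic summation gives the last claim.
\end{proof}

\begin{lem}\label{L:cheeger}
There is $\kappa_1>0$ with the following property. Let $S$ be bounded and locally Lipschitz in $\Sigma_t$, and zero near the axis. If $K\ge0$ and $|\{|S|>K\}|\le\kappa_1$, then
\[
\int_{\Sigma_t}b|\nabla S|\ge2\omega_0\Big|\int_{\Sigma_t}qbS\Big|+c\int_{\Sigma_t}(|S|-K)^+-CK\sqrt t .
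\]
\end{lem}

\begin{proof}
By \eqref{omega} and the coarea formula, $2\omega_0|\int_{\hs}qa\phi|\le\int_{\hs}a|\nabla\phi|$ for bounded $\phi$. Let $S^K$ be the truncation of $S$ at the levels $\pm K$, and take $\phi=S^Kb/a$, extended by zero. Since $a|\nabla(b/a)|\le Ct/a$ in $\Sigma_t$, we get
\[
2\omega_0\Big|\int qbS^K\Big|\le\int b|\nabla S^K|+CK\sqrt t .
\]
For small $\kappa_1$, \eqref{small} gives $2\omega_0|\int qb(S-S^K)|+c\int|S-S^K|\le\int b|\nabla(S-S^K)|$. Add the two inequalities.
\end{proof}

\section{Splitting the energy}

Let $n$ be admissible, and write $\psi=\psi_n$, $\eta=\eta_n$. By \eqref{EL}, $\psi$ is in the kernel of the quadratic form
\[
Q(u)=\int\Big\{\frac12|\nabla u|^2+\frac{V+\eta^2-\lambda_{\ep,n}}{2\ep^2}|u|^2-\Om(iu,\partial_\theta u)+\Om n|u|^2\Big\}dx,
\]
and for $u\in\ch$ we have
\begin{equation}\label{split}
E_\ep(u)-E_\ep(\psi)=Q(u)+\frac1{4\ep^2}\int(|u|^2-\eta^2)^2dx.
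\end{equation}
If $v$ or $v-1$ is Lipschitz with compact support in $\cu$, an integration by parts gives
\begin{equation}\label{Qv}
Q(\psi v)=\int\eta^2\Big\{\frac12|\nabla v|^2-\Big(\Om-\frac n{r^2}\Big)(iv,\partial_\theta v)\Big\}dx.
\end{equation}

We want to express the last term through winding numbers. For a loop $f\in H^1(S^1;\mathbf C)$ and $\delta>0$, put
\[
W_\delta(f)=\int_0^{2\pi}\Big\{\frac12|f'|^2+\frac{(1-|f|^2)^2}{4\delta^2}\Big\}d\theta,\qquad p(f)=\frac1{2\pi}\int_0^{2\pi}(if,f')\,d\theta.
\]
Let $N(f)$ be the winding number of $f$ if $\min|f|\ge\frac12$, and let $N(f)=0$ otherwise.

\begin{lem}\label{L:loop}
With a universal constant $C$, we have $\frac\pi4N^2\le W_\delta$ and $|p-N|\le C\sqrt\delta\,W_\delta$. If $\delta\le1$, then $\min|f|\ge1-C\sqrt{\delta W_\delta}$.
\end{lem}

\begin{proof}
The first inequality follows from the Cauchy--Schwarz inequality for the derivative of the phase. The last follows from $\|k\|_\infty^2\le\|k\|_2^2+2\|k\|_2\|k'\|_2$ with $k=(1-|f|)^+$.

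If $\delta\ge1$, the second follows from the first and from Wirtinger's inequality. Let $\delta\le1$. If $\min|f|\ge\frac12$, then $|p-N|\le C\int|1-|f|^2|\,|f'|\le C\delta W_\delta$. Otherwise $\delta W_\delta\ge c$, and
\[
|p|\le C\int(1+|1-|f|^2|)|f'|\le C\sqrt{W_\delta}+C\delta W_\delta\le C\sqrt\delta\,W_\delta.\qedhere
\]
\end{proof}

Fix a Lipschitz function $\rho$ on $\Sigma$, independent of $\ep$, such that $ca\le\rho\le\sqrt{a/2}$. Until Section \ref{S:last} it is a small multiple of $a$. Let $u$ be a minimizer and let $v=u/\psi$. For $y\in\Sigma_t$ we define
\[
\delta=\frac\ep{r\rho},\qquad W=W_{\delta(y)}(v(y,\cdot)),\qquad N=N(v(y,\cdot)),\qquad\mu=\frac r2\int_0^{2\pi}|\nabla_yv|^2d\theta+\frac Wr .
\]
Integrals involving these functions are over $\Sigma_t$ unless otherwise indicated. We put $\ce=\int b\mu\,dy$.

\begin{prop}\label{P:red}
There is a number $F\ge\ce$, which vanishes only if $u=e^{i\alpha}\psi$, such that
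\begin{equation}\label{red}
(1-\La^{-5/2})F\le2\pi\int b\Big(\Om r-\frac nr\Big)N\,dy.
\end{equation}
Moreover
\begin{equation}\label{apriori}
\ce\le C(\Om^2+n^2),\qquad\int W\le C_B\La^{10},\qquad\ce\le2\pi\int b\Big(\Om r-\frac nr\Big)N+o(1),
\end{equation}
and $\min_\theta|v(y,\theta)|\ge\frac12$ for all $y\in\Sigma_t$ outside a set of measure $o(1)$.
\end{prop}

\begin{proof}
\emph{Step 1: localization.} Write $u=\psi\bar v(y)+u^\perp$, where $\psi\bar v$ is the $n$-th angular Fourier mode of $u$. Then $Q(u)=Q(\psi\bar v)+Q(u^\perp)$. We have $Q(\psi\bar v)\ge\frac12\int\eta^2|\nabla\bar v|^2dx$. Indeed, equality holds if $\bar v$ has compact support off the axis, and the general case follows by density and Fatou's lemma.

Let $\chi_1,\chi_2$ be nonnegative Lipschitz functions of $a$ with $\chi_1^2+\chi_2^2=1$, such that $\chi_1=1$ for $a\ge-s_0/3$ and $\chi_1=0$ for $a\le-2s_0/3$. Put
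\[
v^\perp=\chi_1u^\perp/\psi,\qquad F^\perp=\int\eta^2|\nabla v^\perp|^2dx .
\]
Then $v^\perp$ has zero angular mean, $v=\bar v+v^\perp$ in $\cd$, and
\begin{equation}\label{IMS}
Q(u^\perp)\ge Q(\psi v^\perp)+Q(\chi_2u^\perp)-C\int_{\{a\le-s_0/3\}}\big(\eta^2|v^\perp|^2+|\chi_2u^\perp|^2\big)dx.
\end{equation}
On the support of $\chi_2$ we have $V-\lambda_{\ep,n}\ge c(1+r^2)$. Since $2|\Om(iw,\partial_\theta w)|\le|\nabla w|^2+\Om^2r^2|w|^2$ for any $w$, it follows that $Q(\chi_2u^\perp)\ge c\ep^{-2}\|\chi_2u^\perp\|_2^2$.

\emph{Step 2: the small density region.} Wirtinger's inequality gives $\int\eta^2|v^\perp|^2dx\le CF^\perp$. By Lemma \ref{L:eta} and \eqref{hardy}, with $s=-2h$ and $\phi=|v^\perp|^2$, we deduce
\begin{equation}\label{L2}
\int_{\{a>-2h\}}|v^\perp|^2dx\le CF^\perp .
\end{equation}
Let $\zeta$ be a cutoff equal to $1$ for $a\le-2h$ and to $0$ for $a\ge-h$, with $|\nabla\zeta|\le C/h$. By \eqref{EL},
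\[
\int\eta^2|\nabla(\zeta v^\perp)|^2\ge\frac1{\ep^2}\int(\eta^2-\tilde a)\eta^2|\zeta v^\perp|^2\ge\frac1{2h^2}\int_{\{a\le-2h\}}\eta^2|v^\perp|^2 .
\]
As $\eta^2\le Ch$ on the support of $\nabla\zeta$, the left side is at most $CF^\perp/h$, by \eqref{L2}. We also have $\eta^2\le Ct$ in $\{-2h<a\le t\}$, while $|\eta^2-b|\le2t$ and $\eta^2\ge\max(b,a/2)$ in $\{a>t\}$. Using \eqref{L2} again, we obtain
\begin{equation}\label{tail}
\int\frac{(\eta^2-b)^2}{\eta^2}|v^\perp|^2dx\le CtF^\perp .
\end{equation}

\emph{Step 3: conclusion.} Estimate \eqref{tail} controls the term in $v^\perp$ of the error in \eqref{IMS}. By the Cauchy--Schwarz inequality, it also allows us to replace $\eta^2$ by $b$ in the rotation term of $Q(\psi v^\perp)$, at the cost of $C_B\La\sqrt t\,F^\perp=C_B\La^{-3}F^\perp$. Define
\[
F=Q(\psi\bar v)+\frac12F^\perp+\|\chi_2u^\perp\|_2^2+\frac1{4\ep^2}\int(|u|^2-\eta^2)^2dx .
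\]
Since $\rho\le\eta$ in $\Sigma_t$, we have $F\ge\int\eta^2\mu\,dy$. Hence $F\ge\ce$ and $F\ge ct\int W$. If $F=0$, then $u^\perp=0$, and $u=e^{i\alpha}\psi$ by the uniqueness of $\psi$. As $E_\ep(u)\le E_\ep(\psi)$, \eqref{split} gives
\[
(1-C_B\La^{-3})F\le2\pi\int b\Big(\Om r-\frac nr\Big)p(v(y,\cdot))\,dy .
\]
For admissible $n$ we have $|\Om r-n/r|\le C(|\Om|+|n|)r$ in $\Sigma$, and $\delta\le C\ep/(rt)$ in $\Sigma_t$. By Lemma \ref{L:loop}, replacing $p$ by $N$ costs at most $C_B\La\sqrt{\ep/t}\,\ce$. This proves \eqref{red}.

The right side of \eqref{red} is at most $C(|\Om|+|n|)\sqrt\ce$. So $F\le C(\Om^2+n^2)$, and \eqref{apriori} follows. The last claim follows from the bound on $\int W$ and Lemma \ref{L:loop}, applied where $r\ge\sqrt\ep$.
\end{proof}

\section{A weighted estimate for the winding number}

We first bound the cost of changing the winding number of a loop. The proof is Sandier's ball construction \cite{Sa}, carried out on a cylinder.

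\begin{lem}\label{L:ball}
There is a universal $C_0$ with the following property. Let $f\in C^2([0,1]\times S^1;\mathbf C)$, $f_s=f(s,\cdot)$, $\delta>0$ and $m\ge2$. If $W_\delta(f_0)\le m$ and $W_\delta(f_1)\le m$, then
\[
\int_0^1\|\partial_sf_s\|_{L^2}\sqrt{2W_\delta(f_s)}\,ds\ge\pi|N(f_1)-N(f_0)|\Big(\log\frac1\delta-C_0\log m\Big).
\]
If the last factor is positive, every loop with $W_\delta\le m$ has modulus at least $\frac34$.
\end{lem}

\begin{proof}
We may assume that the last factor is positive. For large $C_0$, $\delta m$ is then small, and Lemma \ref{L:loop} shows that loops with $W_\delta\le m$ have modulus at least $\tau_0:=1-C\sqrt{\delta m}\ge\frac34$. We may also assume that $k=|N(f_1)-N(f_0)|\ge1$.

Introduce a new variable $s'\in[0,\bar s]$ by
\[
\frac{ds'}{ds}=\Big(\frac{\|\partial_sf_s\|_{L^2}^2+\gamma}{2W_\delta(f_s)+\gamma}\Big)^{1/2},\qquad\gamma>0.
\]
In this variable the energy $\iint\frac12|\nabla f|^2+\frac1{4\delta^2}(1-|f|^2)^2$ is at most $\int_0^1(\|\partial_sf_s\|_{L^2}^2+\gamma)^{1/2}(2W_\delta(f_s)+\gamma)^{1/2}ds$. Since $\gamma$ is arbitrary, it suffices to bound this energy from below. Extend $f$ by its end values to $\mathcal C=[-\frac2m,\bar s+\frac2m]\times S^1$. This adds at most $4$ to the energy.

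For almost every $\tau\in(0,\tau_0)$, the set $\{|f|=\tau\}$ is a finite union of closed curves, of total length $l(\tau)>0$. We claim that
\begin{equation}\label{Theta}
\Theta(\tau):=\frac12\int_{\mathcal C\cap\{|f|>\tau\}}\Big|\nabla\frac f{|f|}\Big|^2\ge\pi k\log\frac1{m\,l(\tau)} .
\end{equation}
This is trivial if $l\ge1/m$. Otherwise, cover each curve by a closed disc centred on it, with radius equal to its length. Whenever two discs meet, replace them by a disc containing both, whose radius is the sum of theirs. While the discs are disjoint, dilate them about their centres by a common factor. Stop when the sum of the radii is $1/m$. All these discs are embedded and lie in $\mathcal C$. When they are disjoint, we have $|f|>\tau$ outside them, and the degrees $d_i$ on their boundaries add up to $\pm k$. A dilation by a factor $\lambda$ sweeps out annuli which contribute at least $\pi\sum d_i^2\log\lambda\ge\pi k\log\lambda$ to $\Theta$. This proves \eqref{Theta}.

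By the coarea formula, the energy on $\mathcal C$ is at least
\[
\int_0^{\tau_0}\Big\{\frac{1-\tau^2}{\sqrt2\,\delta}\,l(\tau)+2\tau\Theta(\tau)\Big\}d\tau\ge2\pi k\int_0^{\tau_0}\tau\log\frac{1-\tau^2}{C\delta mk}\,d\tau,
\]
where we have used \eqref{Theta} and minimized over $l$. Since $(1-\tau_0^2)|\log(\delta m)|\le C$ and $k\le C\sqrt m$, the right side is at least $\pi k(\log\frac1\delta-C\log m)$.
\end{proof}

With universal constants $M\ge2$ and $C_1$ to be chosen, we define on $\Sigma_t$
\begin{gather*}
g=\big(1-(M/W)^{1/4}\big)^+,\qquad\ell=\Big(\log\frac1\delta-C_0(\log M+4)-1\Big)^+,\\
R=C_1\big(|N|\log(2+|N|)+(MW)^{1/4}\big)\one_{\{W>M\}} .
\end{gather*}
The constant $C_1$ is fixed in the next proof, independently of $M$. We then take $M$ so large that
\begin{equation}\label{left}
\pi|N|+2R\le\tfrac12M^{1/4}W^{3/4}=\tfrac12(1-g)W\qquad\text{where }W>M .
\end{equation}
Note that
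\begin{equation}\label{ell}
|N|+R\le CW^{2/3},\qquad|\ell-\La|\le C+|\log(r\rho)|,\qquad|\nabla\ell|\le\Big(\frac1r+\frac{|\nabla\rho|}\rho\Big)\one_{\{\ell>0\}} .
\end{equation}

\begin{prop}\label{P:S}
For each integer $j\ge1$ there is a locally Lipschitz function $S_j$ on $O_j=\{y\in\Sigma_t:\ell>j-1\}$ such that
\begin{equation}\label{Sj}
|S_j-\pi jN|\le R,\qquad|\nabla S_j|\le g\mu .
\end{equation}
There is a bounded, locally Lipschitz function $S$ on $\Sigma_t$, zero near the axis, such that
\begin{equation}\label{S}
|S-\pi\ell N|\le R,\qquad|\nabla S|\le g\mu+(\pi|N|+2R)|\nabla\ell| .
\end{equation}
\end{prop}

\begin{proof}
Define $\delta_j$ by $\log(1/\delta_j)=j+C_0(\log M+4)$. In $O_j$ we have $\delta<\delta_j$, so $W_{\delta_j}(v(y,\cdot))\le W(y)$. Let $\gamma$ be a smooth path in $O_j$ from $y_0$ to $y_1$. Put $k=|N(y_1)-N(y_0)|$ and $W_*=\max(W(y_0),W(y_1))$. We claim that, for every $m\ge M$,
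\begin{equation}\label{path}
\int_\gamma\one_{\{W>m\}}\,\mu\ge\pi k\Big(\log\frac1{\delta_j}-C_0\log\max(m,W_*)\Big).
\end{equation}
We may assume that the last factor is positive. Then $|v|\ge\frac34$ on the circles along $\gamma$ where $W\le m$, so $N\circ\gamma$ is locally constant in a neighbourhood of the compact set $\{W\circ\gamma\le m\}$. The total increment of $N\circ\gamma$ is therefore the sum of its increments over finitely many components of $\{W\circ\gamma>m\}$. At the ends of each component, $W\le\max(m,W_*)$. On each of them we apply Lemma \ref{L:ball} to $f_s=v(\gamma(s),\cdot)$. The integrand in that lemma is at most $\mu|\gamma'|$, and \eqref{path} follows.

We integrate \eqref{path} against the probability measure $\frac14M^{1/4}m^{-5/4}dm$ on $(M,\infty)$. The mean of $\one_{\{W>m\}}$ is $g$, and the mean of $\log m$ is $\log M+4$. Hence
\[
\int_\gamma g\mu\ge\pi k\big(j-C_0\log^+(W_*/M)\big).
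\]
Suppose that $\lambda=(W_*/M)^{1/4}>1$. At an endpoint where $W\le M$, we have $|N|\log\lambda\le C\sqrt M\lambda=C(MW_*)^{1/4}$. At an endpoint where $W>M$, we use $|N|\log\lambda\le|N|\log(2+|N|)+\lambda$. Thus, for a universal $C_1$ and in all cases,
\[
\pi j\,|N(y_1)-N(y_0)|\le\int_\gamma g\mu+R(y_0)+R(y_1).
\]
As in McShane's extension formula, we now set
\[
S_j(y)=\inf\Big\{\pi jN(y_0)+R(y_0)+\int_\gamma g\mu\Big\},
\]
the infimum being over all $y_0$ and all paths $\gamma$ in $O_j$ from $y_0$ to $y$. The previous inequality and the choice $y_0=y$ give the first part of \eqref{Sj}. The second part holds because $g\mu$ is continuous.

Finally put $S_0=0$ and $S=\sum_{j\ge1}(1-|\ell-j|)^+S_j$. Where $j\le\ell<j+1$, this is a convex combination of $S_j$ and $S_{j+1}$. Since $|S_{j+1}-S_j|\le\pi|N|+2R$ in $O_{j+1}$, we obtain \eqref{S}. The function $S$ is bounded because $W$ is, and $\ell=0$ near the axis.
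\end{proof}

We can now prove the sharp lower bound. Put
\[
Z=\int bW^{3/4},\qquad J=\int rb|N|\ \text{ in case (I)},\qquad J=\Big|\int qbN\Big|\ \text{ in case (II)}.
\]

\begin{prop}\label{P:low}
We have $\ce\ge2\pi\omega_0\La J+cZ-C$.
\end{prop}

\begin{proof}
Let $I=\int\{|N|\log(2+|N|)+W^{1/4}\}$, so that $\int(|N|+R)\le CI$.

\emph{Step 1: the total variation of $S$.} By \eqref{S} and \eqref{ell},
\[
b|\nabla S|\le b\Big[g\mu+\frac{\pi|N|+2R}r\one_{\{\ell>0\}}\Big]+C(|N|+R).
\]
Where $W>M$, the bracket is at most $\mu-cW^{3/4}$, by \eqref{left}. Where $W\le M$, we have $g=R=0$. If in addition $\ell>0$, then Lemma \ref{L:loop} and the inequality $W\ge\pi N^2\min_\theta|v|^2$ give $\pi|N|\le W+C\sqrt\delta$. Since
\[
\int_{\{\ell>0\}}\frac{b\sqrt\delta}r\le C\sqrt\ep\int_{c\ep}^\infty r^{-3/2}dr\le C,
\]
we conclude that $\int b|\nabla S|\le\ce-cZ+C+CI$.

\emph{Step 2: the isoperimetric inequality.} Let $L=C(1+Z)^{2/3}$, with $C$ so large that $|\{W>L^2\}|\le\kappa_1$; this is possible by \eqref{meas}. By \eqref{apriori}, $L\le C_B\La$. Where $W\le L^2$, we have $|S|\le K:=C\La L$. Note that $K\sqrt t\to0$. Since $|q|b\le Cra$, \eqref{ell} and \eqref{S} give $\int|q|b\,|S-\pi\La N|\le CI$. We apply Lemma \ref{L:cheeger} to $|S|$ in case (I) and to $S$ in case (II). With Step 1, we get
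\begin{equation}\label{almost}
\ce\ge2\pi\omega_0\La J+cZ+cY-C-CI,\qquad Y=\int(|S|-K)^+ .
\end{equation}

\emph{Step 3: the error $I$.} H\"older's inequality and \eqref{meas} give $\int W^{1/4}\le CZ^{1/3}$. In the integral of $|N|\log(2+|N|)$, the set $\{W>\La^{33}\}$ contributes at most $C\La^{-11}\int W=o(1)$. The set $\{W\le\La^{33},\ r\le\ep^{1/4}\}$ also contributes $o(1)$. Elsewhere $\ell\ge\La/2$ and $\log(2+|N|)\le C\log\La$, so that \eqref{S} implies $\La|N|\le|S|+CW^{1/4}$. At such points,
\[
\text{either}\quad|N|\le2K/\La=CL\qquad\text{or}\quad\La|N|\le2(|S|-K)^++CW^{1/4}.
\]
Consequently
\[
I\le C+CZ^{1/3}+CL\log(2+L)+C\frac{\log\La}\La\,Y .
\]
Since $L=C(1+Z)^{2/3}$, the term $CI$ in \eqref{almost} is at most $\frac c2(Z+Y)+C$.
\end{proof}

\section{Proofs of Theorems \ref{Tfull} and \ref{T1}}

The exact identification of the minimizer comes from the following lemma.

\begin{lem}\label{L:rigid}
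There is $\kappa=\kappa(V,B)>0$ such that, if $n$ is admissible and the corresponding function $N$ satisfies $|\{N\ne0\}|\le\kappa$, then $u=e^{i\alpha}\psi_n$.
\end{lem}

\begin{proof}
By \eqref{red}, $F\le C_B\La\int rb|N|$. Where $r\le\La^{-1}$ or $W>\La^3$, we have $r|N|\le C\La^{-3/2}W/r$. So this region contributes at most $C\La^{-3/2}\ce$ to the integral.

Let $j=\lfloor\La/2\rfloor$. The set $O=\Sigma_t\cap\{r>\La^{-1}\}$ is contained in $O_j$, and we put $\phi=(|S_j|-j)^+$ on $O$. Where $W\le\La^3$, we have $R\le C|N|\log\La+C\La^{3/4}$. At these points \eqref{Sj} shows that $\phi\ge j|N|$, and that $\phi=0$ if $N=0$. By \eqref{meas} and \eqref{apriori}, $|\{W>\La^3\}|=o(1)$. Hence $|\{\phi\ne0\}|\le2\kappa$, and \eqref{small} gives
\[
j\int_{O\cap\{W\le\La^3\}}b|N|\le\int_Ob\phi\le C\sqrt\kappa\,\ce .
\]
Therefore $F\le C_B(\sqrt\kappa+\La^{-1/2})F$. For small $\kappa$ this forces $F=0$.
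\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We first apply Proposition \ref{P:red} with the reference function $\psi_0$. It shows that $|u|\ge\eta_0/2$ on all circles of $\cd_1$, except for a set of $y$ of measure $o(1)$. It also shows that the common winding number $n$ satisfies $n^2\le C\int bW\le C\Om^2$, with $C$ independent of the small number $s_1$. So $n$ is admissible once $B$ is replaced by some $B'=CB\ge B$.

With the reference function $\psi_n$, we have $N=0$ on $\Sigma\cap\{a\ge s_1\}$. We choose $s_1$ so that $|\Sigma\cap\{a<s_1\}|\le\kappa(V,B')$ and apply Lemma \ref{L:rigid}.
\end{proof}

We shall test the minimality of $\psi=\psi_n$ as follows. Let $v$ be Lipschitz, with $|v|\le1$ and $v-1$ compactly supported in $\cu$. Suppose that $\vartheta=\int\eta^2(1-|v|^2)dx=o(\ep)$. If $\psi$ is a minimizer, then \eqref{split}, applied to $\psi v/\sqrt{1-\vartheta}$, gives
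\begin{equation}\label{test}
Q(\psi v)+\frac1{\ep^2}\int\eta^4(1-|v|^2)^2dx\ge-o(1).
\end{equation}
The next lemma uses neither (I) nor (II).

\begin{lem}\label{L:n}
If $n$ is admissible and $\psi_n$ is a minimizer, then $|n-\beta(\cd')\Om|\le\frac12+o(1)$ for every component $\cd'$ of $\cd$.
\end{lem}

\begin{proof}
If $\cd'$ meets the axis, then $n=\beta(\cd')=0$. Otherwise, take $v=1+\chi_1(e^{\pm i\theta}-1)$ in the component of $\cu$ containing $\cd'$, and $v=1$ elsewhere. By Lemma \ref{L:eta}, $\vartheta\le C\ep^{3/2}$, and the second term in \eqref{test} is $O(h\ep^{-1/2})=o(1)$. By \eqref{Qv},
\[
Q(\psi v)=\Big(\frac12\mp(\beta(\cd')\Om-n)\Big)\int_{\cd'}ar^{-2}dx+o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tfull}(i)]
Here we may take $B=(1+\beta)\omega_0+1$, so that $\kappa$ depends only on $V$. Let $n_0$ be an integer nearest to $\beta\Om$, and use the reference function $\psi_{n_0}$. Then $\Om r-n_0/r=\Om q+O(1)$ in $\Sigma$. Since $\int b|N|\le CZ^{2/3}$, \eqref{apriori} gives
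\[
\ce\le2\pi|\Om|J+CZ^{2/3}+1 .
\]
Together with Proposition \ref{P:low}, this yields $2\pi\omega_1J+cZ\le C+CZ^{2/3}$. Hence, with $C$ independent of $\omega_1$,
\[
Z\le C,\qquad J\le C/\omega_1,\qquad\ce\le C\La/\omega_1+C .
\]
In case (I), $J=\int rb|N|$ and $N$ is integer valued. So $|\{N\ne0\}|\le\kappa$ if $\omega_1$ is large, and Lemma \ref{L:rigid} applies.

In case (II), fix a connected Lipschitz domain $\Sigma'\Subset\Sigma$ with $|\Sigma\setminus\Sigma'|\le\kappa/2$. Let $\phi=S_j/(\pi j)$, with $j=\lfloor\La/2\rfloor$. By \eqref{Sj},
\[
\int_{\Sigma'}|\nabla\phi|\le C/\omega_1+o(1),\qquad\int_{\Sigma'}|\phi-N|=o(1).
\]
Let $k$ be an integer nearest to the mean of $\phi$ over $\Sigma'$. It is bounded, since $Z\le C$. Poincar\'e's inequality gives $\int_{\Sigma'}|N-k|\le C/\omega_1+o(1)$. Take $\omega_1$ large and recall the last claim of Proposition \ref{P:red}. We find that, for all $y\in\Sigma_t$ outside a set of measure at most $\kappa$, the loop $u(y,\cdot)$ does not vanish and has winding number $n=n_0+k$. Lemma \ref{L:rigid}, with the reference function $\psi_n$, gives $u=e^{i\alpha}\psi_n$. The bound on $n$ is Lemma \ref{L:n}.
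\end{proof}

\begin{proof}[Proof of Theorem \ref{Tfull}(ii)]
By reflection we may assume that $\Om>0$. Suppose that some minimizer is vortex free in $\cd_1$. By Theorem \ref{T1} and Lemma \ref{L:n}, some $\psi_n$ with $|n-\beta\Om|\le1$ is a minimizer, and $n=0$ in case (I). We must show that $\Om\le\omega_0\La+C$.

Let $G$ be as in Lemma \ref{L:G}. Let $\sigma$ be the signed distance to $\partial G$ in $\{x_2=0\}$, positive in $G$. Let $\chi$ be a Lipschitz function of $a$, increasing from $0$ at $a=h$ to $1$ at $a=2h$, with $|\nabla\chi|\le C/h$. We set
\[
w=\sigma(x_1,z)+ix_2,\qquad w_\ep=\max(|w|,\ep),\qquad v=1-\chi+\chi\,\frac w{w_\ep}.
\]
Note that $|w|$ is the distance from $x$ to $\partial G$, that $|\nabla\arg w|=1/|w|$ almost everywhere, and that $\partial G\subset\Gamma\cup\{a=0\}$.

Fix a small $c_1>0$. In $\cd\cap\{|w|\ge c_1a\}$ we have $a/|w|^2\le C(a|x_2|)^{-1/2}$, which is integrable over $\cd$. If $|w(x)|<c_1a(x)$, then a point $\gamma$ of $\partial G$ nearest to $x$ lies in $\Gamma$, and
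\[
x=\gamma+\zeta_1\nu(\gamma)+\zeta_2e_2,\qquad|\zeta|=|w|\le2c_1a(\gamma).
\]
By Lemma \ref{L:G}, the Jacobian of $(\gamma,\zeta)\mapsto x$ is at most $1+C|\zeta|/a(\gamma)$. Also $a(x)\le a(\gamma)+C|\zeta|$. The area formula then gives
\begin{gather*}
\int_{\{a>h\}}\frac{a+C\sqrt{ah}}{w_\ep^2}\,dx\le2\pi\La P(G)+C+C\sqrt h\,\La\int_\Gamma\sqrt a,\\
\int_{\{a>h,\,|w|<\ep\}}\frac a{|w|}\,dx\le C\ep .
\end{gather*}
By Lemma \ref{L:eta}, $\eta^2\le a+C\sqrt{ah}$ in $\{a>h\}$. The layer $\{h<a<2h\}$ has volume $O(h)$, and $h^3=\ep^2$. It follows that $\vartheta\le Ch^2$ and
\[
\int\Big\{\frac{\eta^2}2|\nabla v|^2+\frac{\eta^4}{\ep^2}(1-|v|^2)^2\Big\}dx\le\pi\La P(G)+C .
\]
The angular mean of $(iv,\partial_\theta v)$ equals that of $\chi^2(|w|/w_\ep)^2\partial_\theta\arg w$. The loop $w(y,\cdot)$ is real only at $\theta=0$ and $\theta=\pi$, so for almost every $y$ its winding number is $\one_G(r,z)-\one_G(-r,z)$. Using the above bound on $\{|w|<\ep\}$, we obtain
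\[
\int\eta^2\Big(\Om-\frac n{r^2}\Big)(iv,\partial_\theta v)\,dx\ge2\pi\Om\int_Gqa-C .
\]
Since $P(G)=2\omega_0\int_Gqa$, \eqref{test} and \eqref{Qv} give $(\Om-\omega_0\La)\int_Gqa\le C$, as required.
\end{proof}

\section{Proofs of Theorem \ref{T3} and Proposition \ref{P:disc}}\label{S:last}

\begin{proof}[Proof of Theorem \ref{T3}]
\emph{Step 1: the potential.} The bulk will consist of two thin rings joined by a weak link. Fix $1<r_1<r_2<r_3<2$ with $A(r_3^2-1)\le\frac1{16}$. Let $a_1$ and $\varphi$ be smooth nonnegative functions on $[1,r_3]$, of unit mass for $2\pi r\,dr$, with simple zeros at $1$ and $r_3$. We require that $a_1$ vanish in $(1,r_3)$ exactly on $[r_1,r_2]$. We require that $\varphi>0$ in $(1,r_3)$, and that its minimum over $[r_1,r_2]$ be attained only at the midpoint $\bar r$. For small $\tau>0$ put
\[
a=(1-\tau)a_1+\tau\varphi .
\]
Extend $a$ to a smooth radial function, negative outside $[1,r_3]$ and equal to $-r^2$ for large $r$, and let $V=\max a-a$. Then $\Sigma=(1,r_3)$ and $1<\beta<r_3^2$. In this proof, $C$ is independent of $\tau$, and $o(1)$ refers to $\ep\to0$ with $\tau$ fixed.

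We have $0<\xi_0\le C\varphi^2$ in $\Sigma$. As $\tau\to0$, $\xi_0$ converges uniformly, and its limit is a positive constant on $[r_1,r_2]$. Moreover $\tau\xi_0/a\le\xi_0/\varphi$, with equality on $[r_1,r_2]$, and $\tau\xi_0/a\to0$ uniformly away from this interval. So all maximum points of $\xi_0/a$ tend to $\bar r$. If $r_*$ is one of them, \eqref{omega2} gives
\[
\omega_0\le C\tau,\qquad a(r_*)=2\omega_0\xi_0(r_*),\qquad\xi_0(r_*)\ge1/C .
\]
We write $\Om=\omega_0\La+s$, with $1\le s\le A$. Then $s|q|\le1/(16r)$ in $\Sigma$.

\emph{Step 2: half-integers.} Let $\beta\Om\in\Z+\frac12$, and suppose that some minimizer is vortex free in $\cd_1$. By Theorem \ref{T1} and Lemma \ref{L:n}, $\psi_n$ is a minimizer for some $n$ with $\beta\Om=n\pm\frac12$.

Fix monotone Lipschitz cutoffs $\chi_-,\chi_+$ with values in $[0,1]$, both equal to $1$ near $\bar r$, with $\chi_+=0$ for $r\le r_1$ and $\chi_-=0$ for $r\ge r_2$. The function $w=\chi_-(r)r_*+\chi_+(r)re^{i\theta}$ vanishes only at $(-r_*,0)$, and near this point it equals $r_*+x_1+ix_2$. Put
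\[
v_+=\frac w{\max(|w|,\ep)},\qquad v_-=e^{-i\theta}v_+,\qquad v=1+\chi_1(v_\pm-1).
\]
The winding numbers of $v_+$ and $v_-$ are $\one_{\Sigma_+}$ and $-\one_{\Sigma_-}$, where $\Sigma_+=(r_*,r_3)$ and $\Sigma_-=(1,r_*)$. Since $a=\tau\varphi$ on $[r_1,r_2]$, the left side of \eqref{test} is at most
\[
\pi a(r_*)\La+\pi\int_{\Sigma_\pm}\frac ar\mp2\pi\int_{\Sigma_\pm}a\Big(\Om q\pm\frac1{2r}\Big)+C\tau+o(1)=-2\pi s\,\xi_0(r_*)+C\tau+o(1).
\]
For small $\tau$ this contradicts \eqref{test}.

\emph{Step 3: integers.} Let $n=\beta\Om\in\Z$. We use Propositions \ref{P:red} and \ref{P:S} with $\rho=\tau\varphi$, so that $|\ell'|\le C/\varphi$. Put
\[
\Xi=2\omega_0\xi_0\,b/a,\qquad b_1=\min(b,C_2\tau).
\]
For a suitable $C_2$ independent of $\tau$, we have $0\le\Xi\le b_1$ and $\tau b\le Cb_1$. Also $\Xi/\varphi\le Cb_1$, because $\xi_0/a\le C\varphi$ near the ends of $\Sigma$. The function $\Xi$ vanishes at the ends of $\Sigma_t$, and $\Xi'=-2\omega_0qb+O(t)$ for fixed $\tau$. By \eqref{apriori}, $t\int|S|\le Ct\La\int W^{2/3}=o(1)$. Hence
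\[
2\omega_0\int qbS=\int\Xi\,|S'|-2\int\Xi\,(S')^-+o(1).
\]
We combine this with $\ce\le2\pi\Om\int qbN+o(1)$, and use \eqref{S} and \eqref{ell}. The result is
\begin{equation}\label{star}
\int(b-\Xi g)\mu+2\int\Xi\,(S')^-\le\frac\pi8\int\frac{b|N|}r+C\int b_1\big(1+|\log(\tau\varphi)|\big)W^{2/3}+o(1).
\end{equation}
Now
\[
(b-\Xi g)\mu\ge(b-b_1)\frac Wr+b_1\frac{W^{3/4}-1}r,\qquad\frac\pi8\,b|N|\le\frac12(b-b_1)W+Cb_1W^{2/3}.
\]
So \eqref{star} and Young's inequality give
\begin{equation}\label{star2}
\int(b-b_1)W+\int b_1W^{3/4}\le C\tau|\log\tau|^9+o(1).
\end{equation}
Choose a compact interval of positive length in each of $(1,r_1)$ and $(r_2,r_3)$, independently of $\tau$. If $\tau$ is small, \eqref{star2} shows that, for small $\ep$, $N=0$ on at least half of each of them. We now fix such a $\tau$.

By \eqref{star2}, $Z$ and the right side of \eqref{star} are bounded as $\ep\to0$. Let $\phi=S/(\pi\La)$. Then $\phi-N\to0$ and $(\phi')^-\to0$ in $L^1_{loc}(\Sigma)$. In $(1,r_1)\cup(r_2,r_3)$ we have $2\omega_0\xi_0<a$, so $b-\Xi$ is locally bounded below there. By \eqref{star} and \eqref{S}, $\phi'\to0$ in $L^1_{loc}$ of these two intervals. It follows that $\phi\to0$ locally uniformly in both. Since its negative variation tends to zero, $\phi\to0$ on $[r_1,r_2]$ as well. Thus $N\to0$ in measure, and Lemma \ref{L:rigid} gives $u=e^{i\alpha}\psi_n$.
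\end{proof}

\begin{proof}[Proof of Proposition \ref{P:disc}]
Suppose that $\psi_n$ is a minimizer. Comparison with $\psi_0$ gives
\begin{equation}\label{comp}
\cg_0(\eta_n)+\frac{n^2}2\int\frac{\eta_n^2}{r^2}\,dx-\Om n\le\cg_0(\eta_0)\le C\La .
\end{equation}
The sum of the second and third terms is at least $-\frac12\Om^2\int r^2\eta_n^2\ge-C\Om^2(1+\ep^2\cg_0(\eta_n))$. Hence $\cg_0(\eta_n)=O(\La)$, and $\eta_n^2\to a^+$ in $L^2$.

Since $\cg_0(\eta_n)\ge\cg_0(\eta_0)$, \eqref{comp} also gives $n^2\int\eta_n^2r^{-2}\le2\Om n$. Therefore $n$ is bounded. If $\cd$ meets the axis, the integral tends to infinity, so $n=0$. Thus $n$ is admissible. Lemma \ref{L:n}, applied to $\cd'$ and to $\cd''$, gives $|\Om|\,|\beta(\cd')-\beta(\cd'')|\le1+o(1)$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAB} A. Aftalion, S. Alama, L. Bronsard, Giant vortex and the breakdown of strong pinning in a rotating Bose--Einstein condensate, \emph{Arch. Ration. Mech. Anal.} 178 (2005), 247--286.

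\bibitem{AJ} A. Aftalion, R. L. Jerrard, Properties of a single vortex solution in a rotating Bose Einstein condensate, \emph{C. R. Acad. Sci. Paris, Ser. I} 336 (2003), 713--718.

\bibitem{AJR} A. Aftalion, R. L. Jerrard, J. Royo-Letelier, Non-existence of vortices in the small density region of a condensate, \emph{J. Funct. Anal.} 260 (2011), 2387--2406; arXiv:1008.4801.

\bibitem{ANS} A. Aftalion, B. Noris, C. Sourdis, Thomas--Fermi approximation for coexisting two component Bose--Einstein condensates and nonexistence of vortices for small rotation, arXiv:1403.4695.

\bibitem{AR} A. Aftalion, T. Rivi\`ere, Vortex energy and vortex bending for a rotating Bose--Einstein condensate, \emph{Phys. Rev. A} 64 (2001), 043611.

\bibitem{ABM} S. Alama, L. Bronsard, J. A. Montero, Vortices for a rotating toroidal Bose--Einstein condensate, \emph{Arch. Ration. Mech. Anal.} 187 (2008), 481--522.

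\bibitem{BJOS} S. Baldo, R. L. Jerrard, G. Orlandi, H. M. Soner, Vortex density models for superconductivity and superfluidity, \emph{Comm. Math. Phys.} 318 (2013), 131--171.

\bibitem{IM} R. Ignat, V. Millot, The critical velocity for vortex existence in a two-dimensional rotating Bose--Einstein condensate, \emph{J. Funct. Anal.} 233 (2006), 260--306.

\bibitem{Je} R. L. Jerrard, Lower bounds for generalized Ginzburg--Landau functionals, \emph{SIAM J. Math. Anal.} 30 (1999), 721--746.

\bibitem{J} R. L. Jerrard, Local minimizers with vortex filaments for a Gross--Pitaevsky functional, \emph{ESAIM Control Optim. Calc. Var.} 13 (2007), 35--71.

\bibitem{KS} G. Karali, C. Sourdis, The ground state of a Gross--Pitaevskii energy with general potential in the Thomas--Fermi limit, arXiv:1205.5997.

\bibitem{LM} L. Lassoued, P. Mironescu, Ginzburg--Landau type energy with discontinuous constraint, \emph{J. Anal. Math.} 77 (1999), 1--26.

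\bibitem{Mo} J. A. Montero, Hodge decomposition with degenerate weights and the Gross--Pitaevskii energy, \emph{J. Funct. Anal.} 254 (2008), 1926--1973.

\bibitem{RSS} C. Rom\'an, E. Sandier, S. Serfaty, Bounded vorticity for the 3D Ginzburg--Landau model and an isoflux problem, arXiv:2110.06858.

\bibitem{Sa} E. Sandier, Lower bounds for the energy of unit vector fields and applications, \emph{J. Funct. Anal.} 152 (1998), 379--403.

\bibitem{SS} E. Sandier, S. Serfaty, Ginzburg--Landau minimizers near the first critical field have bounded vorticity, \emph{Calc. Var. Partial Differential Equations} 17 (2003), 17--28.

\bibitem{Ta} I. Tamanini, Boundaries of Caccioppoli sets with H\"older-continuous normal vector, \emph{J. Reine Angew. Math.} 334 (1982), 27--39.

\end{thebibliography}

\end{document}
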